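\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\usepackage[english]{babel}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Beff}{\vec{B}_{\mathrm{eff}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Landau-type quantization from an arbitrary Lorentz-violating 4-vector with source-free electric and magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakke and Belich obtained Landau levels for a neutral Dirac particle from a Lorentz-violating coupling that is quadratic in the electromagnetic field. Their construction is nonrelativistic, and it needs both a purely time-like background 4-vector and a density of magnetic charges. We remove these restrictions. For every nonzero 4-vector, whether time-like, light-like or space-like, we give a static solution of the vacuum Maxwell equations in which the Dirac equation has exact Landau levels. We then determine all such solutions of at most polynomial growth. If the 4-vector has a spatial part, there are exactly two families. One is an axial magnetic quadrupole in a uniform electric field, and it exists if and only if the time component is nonzero. The other is a pair of planar electric and magnetic quadrupoles, and it exists if and only if the 4-vector is space-like.
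\end{abstract}

\maketitle

\section{Introduction}

The Standard Model leaves out gravity and does not explain neutrino masses or dark matter, so it is usually regarded as the low-energy limit of a deeper theory. Kosteleck\'y and Samuel \cite{ks} pointed out that tensor fields in such a theory may acquire vacuum expectation values, which single out directions in spacetime. The resulting violation of the Lorentz symmetry is described by the Standard Model Extension \cite{ck}. At low energies it can also be studied through nonminimal couplings between a fixed background, a fermion and the electromagnetic field \cite{belich}.

One effect of these couplings is a Landau-type quantization of neutral particles. For couplings linear in the field, it has been found in the nonrelativistic regime, with time-like and space-like backgrounds treated separately \cite{passos}. It has also been found in the relativistic regime, with fields produced by volume densities of electric or magnetic charge \cite{bbs,bb13,vb} (see also Ref.~\cite{vit}).

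For a coupling quadratic in the field, Bakke and Belich \cite{bb6} first used the crossed fields of Furtado \textit{et al.}~\cite{fnr}, which generate an extra parabolic potential. They obtained pure Landau levels in Ref.~\cite{bb}, in the nonrelativistic limit and for a purely time-like 4-vector, by filling space with magnetic charges. They noted that these charges stand in the way of a comparison with experiment, and they left space-like and general 4-vectors as open problems. To our knowledge, neither point has since been settled for this coupling. The difficulty is that the conditions for a Landau system are now nonlinear and overdetermined, so that solutions cannot be superposed.

In this paper, we show that every nonzero 4-vector yields exact relativistic Landau levels in suitable static fields, with no charges or currents in the region of the particle. We also find all such fields of at most polynomial growth.

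Three ingredients are not new. The spectrum of the Dirac equation in a uniform magnetic field goes back to Rabi \cite{rabi}. An inhomogeneous, divergence-free magnetic field is known to act on electric dipoles as an effective magnetic field, which can be uniform \cite{aks,fs}; in the purely time-like case, our first configuration uses this mechanism. Finally, the classification uses the property of spherical harmonics behind the rigidity theorems of Calabi \cite{calabi} and of do Carmo and Wallach \cite{dcw} for the two-sphere.

The paper is arranged as follows. In section II, we construct the fields and obtain the energy levels. In sections III and IV, we classify the fields for a purely time-like 4-vector and for a general one. In section V, we add a confining potential, and section VI contains the conclusions.

\section{Landau-type quantization}

We set $\hbar=c=1$, $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$ and $\{\gamma^{\mu},\gamma^{\nu}\}=2\eta^{\mu\nu}$. The model of Refs.~\cite{bb6,bb} is
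\begin{equation}
\left[i\gamma^{\mu}\partial_{\mu}-\frac{g}{2}\,S_{\mu\nu}\,\gamma^{\mu}\,b_{\lambda}\gamma^{\lambda}\,\gamma^{\nu}-m\right]\Psi=0,
\qquad S_{\mu\nu}=\eta^{\alpha\beta}\bar{F}_{\mu\alpha}\bar{F}_{\beta\nu},
\label{dirac}
\end{equation}
where $g\neq0$ is a constant, $b^{\mu}=(b_{0},\vec{b})\neq0$ is the fixed 4-vector, $\bar{F}_{0i}=B^{i}$ and $\bar{F}_{ij}=\epsilon_{ijk}E^{k}$. All components refer to the laboratory frame, in which the fields are static. A boost would make them time dependent, so it cannot be used to simplify $b^{\mu}$.

Since $S_{\mu\nu}$ is symmetric, we have $\frac12 S_{\mu\nu}\gamma^{\mu}b_{\lambda}\gamma^{\lambda}\gamma^{\nu}=\gamma^{\mu}\A_{\mu}$ with $\A_{\mu}=S_{\mu\nu}b^{\nu}-\frac12 S^{\nu}{}_{\nu}\,b_{\mu}$. Here $S^{\nu}{}_{\nu}=2(B^{2}-E^{2})$, and the components of $\A^{\mu}$ are
\begin{equation}
\begin{split}
\A^{0}&=b_{0}E^{2}-\vec{b}\cdot(\vec{E}\times\vec{B}),\\
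\vec{\A}&=b_{0}\,\vec{E}\times\vec{B}+(\vec{b}\cdot\vec{E})\vec{E}+(\vec{b}\cdot\vec{B})\vec{B}-B^{2}\,\vec{b}.
\end{split}
\label{pot}
\end{equation}
The exact Hamiltonian is therefore
\begin{equation}
\hat{H}=\vec{\alpha}\cdot(\vec{p}-g\vec{\A})+m\hat{\beta}+g\A^{0}.
\label{ham}
\end{equation}
For $\vec{b}=0$, this is the Hamiltonian of Ref.~\cite{bb}, where $gb_{0}$ has the opposite sign convention.

We call a static pair $F=(\vec{E},\vec{B})$ \textit{source-free} if both fields have zero divergence and zero curl. We call it a \textit{Landau configuration} if, in addition,
\begin{equation}
\A^{0}=\mathrm{const},\qquad \Beff\equiv\vec{\nabla}\times\vec{\A}=\mathrm{const}\neq0.
\label{cond}
\end{equation}
These are the conditions of Ref.~\cite{bb}: no effective electric field and a uniform effective magnetic field.

The fields of that work are $\vec{E}=E_{0}\hat{z}$ and $\vec{B}=\frac{\lambda}{2}(x,y,0)$. Besides having $\vec{\nabla}\cdot\vec{B}\neq0$, they violate Eq.~(\ref{cond}) whenever $\vec{b}\neq0$. Indeed, $\A^{0}$ is constant only if $\vec{b}=b_{3}\hat{z}$, and then $\A_{z}=b_{3}(E_{0}^{2}-\lambda^{2}\rho^{2}/4)$, with $\rho^{2}=x^{2}+y^{2}$, makes $\Beff$ nonuniform.

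Let us first suppose that $b_{0}\neq0$. We choose the axes so that $\vec{b}=b_{3}\hat{z}$, and take the source-free fields
\begin{equation}
\vec{E}=E_{0}\,\hat{z},\qquad \vec{B}=\lambda\left(\frac{x}{2},\frac{y}{2},-z\right),
\label{axial}
\end{equation}
with $\lambda E_{0}\neq0$. This magnetic field is the quadrupole found near the centre of a pair of anti-Helmholtz coils. Equation (\ref{pot}) gives
\begin{equation}
\A^{0}=b_{0}E_{0}^{2},\qquad
\vec{\A}=\frac{b_{0}\lambda E_{0}}{2}\,(-y,x,0)+b_{3}\vec{\nabla}\left(E_{0}^{2}z-\frac{\lambda^{2}\rho^{2}z}{4}\right).
\label{axialpot}
\end{equation}
Hence $\Beff=b_{0}\lambda E_{0}\,\hat{z}$, for any value of $b_{3}$. The component $B_{z}=-\lambda z$, which removes the magnetic charges, also turns the whole contribution of $\vec{b}$ into a gradient.

Let us now suppose that $b^{\mu}$ is space-like, which includes the remaining case $b_{0}=0$. Since $|\vec{b}|>|b_{0}|$, we can tilt the $z$ axis so that
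\begin{equation}
\vec{b}=(b_{1},0,b_{0}),\qquad b_{1}=\sqrt{-b_{\mu}b^{\mu}}.
\label{tilt}
\end{equation}
We take the source-free fields
\begin{equation}
\vec{E}=(\lambda x,\,E_{0}-\lambda y,\,0),\qquad
\vec{B}=(\lambda y,\,\lambda x,\,B_{0}),\qquad B_{0}=\frac{b_{0}E_{0}}{b_{1}}.
\label{planar}
\end{equation}
They have $E^{2}=\lambda^{2}\rho^{2}-2\lambda E_{0}y+E_{0}^{2}$, $B^{2}=\lambda^{2}\rho^{2}+B_{0}^{2}$ and
\[
\vec{E}\times\vec{B}=\left(B_{0}(E_{0}-\lambda y),\,-\lambda B_{0}x,\,\lambda^{2}\rho^{2}-\lambda E_{0}y\right).
\]
When these are substituted into Eq.~(\ref{pot}), all terms cancel except one:
\begin{equation}
\A^{0}=0,\qquad \vec{\A}=b_{1}\lambda E_{0}\,x\,\hat{y}.
\label{planarpot}
\end{equation}
This is the Landau gauge, with $\Beff=b_{1}\lambda E_{0}\,\hat{z}$.

In any Landau configuration, the spectrum follows as in Ref.~\cite{rabi}. We have
\[
(\hat{H}-g\A^{0})^{2}=m^{2}+(\vec{p}-g\vec{\A})^{2}-g\,\vec{\Sigma}\cdot\Beff .
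\]
At momentum $p_{\parallel}$ along $\Beff$, the right-hand side has the eigenvalues $m^{2}+p_{\parallel}^{2}+|g\Beff|(2j+1-s)$, where $j=0,1,\ldots$ and $s=\pm1$ is the eigenvalue of $\vec{\Sigma}$ along $g\Beff$. Both square roots occur with equal multiplicity, because $\hat{H}-g\A^{0}$ anticommutes with $\hat{\beta}\gamma^{5}$. The energy levels are thus
\begin{equation}
\mathcal{E}_{N,\,p_{\parallel}}=g\A^{0}\pm\sqrt{m^{2}+p_{\parallel}^{2}+2m\omega N},\qquad N=0,1,2,\ldots,
\label{levels}
\end{equation}
where the cyclotron frequency $\omega=|g\Beff|/m$ is
\begin{equation}
\omega=\frac{|g\lambda E_{0}|}{m}\times
\begin{cases}
|b_{0}| & \text{for the fields (\ref{axial})},\\
\sqrt{-b_{\mu}b^{\mu}} & \text{for the fields (\ref{planar})}.
\end{cases}
\label{omega}
\end{equation}
For each sign and each $p_{\parallel}$, there are $m\omega/2\pi$ states per unit area if $N=0$, and twice as many if $N\geq1$.

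Hence, \textit{every nonzero $b^{\mu}$ admits a static source-free field with exact Landau levels}. For $\vec{b}=0$, $p_{\parallel}=0$ and $N\omega\ll m$, the upper branch gives $\mathcal{E}-m\approx N\omega+gb_{0}E_{0}^{2}$, which is the spectrum of Ref.~\cite{bb}.

\section{Landau-type systems for a purely time-like 4-vector}

In this section and the next, we determine whether other fields can be used. Let $\vec{b}=0$, and consider a Landau configuration in any connected open region. The components of $\vec{E}$ are harmonic and $E^{2}=\A^{0}/b_{0}$ is constant, so that
\[
0=\nabla^{2}E^{2}=2\sum_{i,j}(\partial_{i}E_{j})^{2}.
\]
Thus $\vec{E}=E_{0}\hat{z}$ in suitable axes. Then $\Beff=-b_{0}E_{0}\,\partial_{z}\vec{B}$, and Eq.~(\ref{cond}) says that $E_{0}\neq0$ and that $\partial_{z}\vec{B}$ is a constant vector $\vec{c}\neq0$.

Hence, \textit{for $\vec{b}=0$ the Landau configurations are exactly}
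\begin{equation}
\vec{E}=E_{0}\hat{z},\qquad
\vec{B}=\vec{\nabla}\left[z(c_{1}x+c_{2}y)+c_{3}\left(\frac{z^{2}}{2}-\frac{\rho^{2}}{4}\right)\right]+\vec{B}',
\label{timelike}
\end{equation}
\textit{where $E_{0}\vec{c}\neq0$ and $\vec{B}'$ is any source-free field with $\partial_{z}\vec{B}'=0$.}

\section{Landau-type systems for a general 4-vector}

From now on in this section, $\vec{b}\neq0$ and $b_{0}$ is arbitrary. Let $F$ be a Landau configuration on all of space that grows at most like a power of the distance. Its components are harmonic, so they are polynomials by Liouville's theorem. Let $n$ be their highest degree and $F_{n}$ the homogeneous part of degree $n$. We have $n\geq1$, since $\Beff\neq0$. Because $\A^{\mu}$ is quadratic in $F$, the leading terms of Eq.~(\ref{cond}) give
\begin{equation}
\A^{0}[F_{n}]=0,\qquad \vec{\nabla}\times\vec{\A}[F_{n}]=0.
\label{top}
\end{equation}
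We first solve Eq.~(\ref{top}) and then determine the lower-degree terms.

We write $\zeta=x+iy$, $D=\partial_{x}-i\partial_{y}=2\partial_{\zeta}$ and $X_{\pm}=X_{x}\pm iX_{y}$. A real vector field $\vec{X}$ has zero curl if and only if
\begin{equation}
\im DX_{+}=0,\qquad \partial_{z}X_{+}=\bar{D}X_{z}.
\label{curl}
\end{equation}
If it also has zero divergence, then
\begin{equation}
DX_{+}=\bar{D}X_{-}=-\partial_{z}X_{z}.
\label{div}
\end{equation}
For polynomials $P,Q$ in $\zeta,\bar{\zeta},z$, we shall use the implication
\begin{equation}
\zeta^{p}P+\bar{\zeta}^{q}Q=0\ \text{ and }\ \deg P<q\quad\Longrightarrow\quad P=Q=0,
\label{divis}
\end{equation}
which holds because $\bar{\zeta}^{q}$ must divide $P$.

\subsection{Planar fields}

We call a field \textit{planar} if it is invariant under translations in some direction. For such a field, we take this direction as the $z$ axis and choose the $x$ axis so that $\vec{b}=(b_{1},0,b_{3})$. By Eqs.~(\ref{curl}) and (\ref{div}), $E_{z}$ and $B_{z}$ are constants, while $E_{-}$ and $B_{-}$ are holomorphic in $\zeta$. If $E_{z}=B_{z}=0$, Eq.~(\ref{pot}) gives
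\begin{equation}
\begin{gathered}
\A^{0}=b_{0}|E_{-}|^{2}-b_{3}\im(E_{-}B_{+}),\qquad
\A_{z}=b_{0}\im(E_{-}B_{+})-b_{3}|B_{-}|^{2},\\
(\vec{\nabla}\times\vec{\A})_{z}=-\frac{b_{1}}{2}\,\partial_{y}\left(|E_{-}|^{2}-|B_{-}|^{2}\right).
\end{gathered}
\label{twod}
\end{equation}
In particular, $b_{0}\A^{0}-b_{3}\A_{z}=|b_{0}E_{-}-ib_{3}B_{-}|^{2}$.

Suppose that $F_{n}$ is planar. Then $E_{-}=f\zeta^{n}$, $B_{-}=h\zeta^{n}$ and $E_{z}=B_{z}=0$, with complex constants $f$ and $h$. Equation (\ref{top}) requires the three quantities (\ref{twod}) to vanish, which is equivalent to
\begin{equation}
b_{0}f=ib_{3}h,\qquad b_{1}\left(|f|-|h|\right)=0.
\label{fh}
\end{equation}
Here $f\neq0$, since otherwise $h\neq0$ and $\vec{b}=0$. If $b_{1}\neq0$, Eq.~(\ref{fh}) gives $|b_{3}|=|b_{0}|$. After a rotation by $\pi$ about the $x$ axis, if necessary, we then have
\begin{equation}
b_{3}=b_{0},\qquad |f|=|h|\neq0,\qquad b_{0}(f-ih)=0.
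\label{fh2}
\end{equation}

For any polynomial $w(\zeta)$, let $G_{w}$ be the planar field with $E_{-}=fw$, $B_{-}=hw$ and $E_{z}=B_{z}=0$. By Eqs.~(\ref{twod}) and (\ref{fh}), every $G_{w}$ has $\A^{0}=0$ and $\vec{\nabla}\times\vec{\A}=0$.

\subsection{The terms of highest degree}

We now show that either $F_{n}$ is planar, or $n=1$ and $F_{1}$ consists only of the magnetic quadrupole in Eq.~(\ref{axial}), with its axis along $\vec{b}$. In this subsection, $\vec{E}$ and $\vec{B}$ denote the fields of $F_{n}$.

Let $H_{n}$ be the space of real homogeneous harmonic polynomials of degree $n$ in three variables. We need the following known fact \cite{calabi,dcw}: \textit{if $u_{1},\ldots,u_{d}\in H_{n}$ are linearly independent, so are the products $u_{i}u_{j}$ with $i\leq j$.}

To see this, note that multiplication maps the symmetric square of $H_{n}$ into the homogeneous polynomials of degree $2n$. Both spaces have dimension $(n+1)(2n+1)$. The second is the sum of the inequivalent irreducible representations $r^{2n-j}H_{j}$ of the rotation group, with $j=0,2,\ldots,2n$. The image is rotation invariant and contains
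\[
\left[r^{n}P_{n}(\cos\theta)\right]^{2}=r^{2n}\sum_{j}(2j+1)\begin{pmatrix}n&n&j\\0&0&0\end{pmatrix}^{2}P_{j}(\cos\theta),
\]
where the $3j$ symbol is nonzero for each of these $j$ \cite{edmonds}. The map is therefore onto, and so it is one-to-one.

It follows that if a quadratic form with constant coefficients vanishes at all values of $F_{n}$, it vanishes on their linear span. Indeed, write $F_{n}=\sum u_{i}v_{i}$ with independent $u_{i}\in H_{n}$ and constant vectors $v_{i}$; then the associated bilinear form vanishes on each pair $v_{i},v_{j}$. We shall apply this to $\A^{0}$. Let us take $\vec{b}$ along $\hat{z}$ and consider three cases.

\textit{(i) Proportional fields.} Suppose that $\vec{E}=\cos\vartheta\,\vec{\nabla}Y$ and $\vec{B}=\sin\vartheta\,\vec{\nabla}Y$, with $\vartheta$ constant, $Y\in H_{l}$ and $l=n+1\geq2$. Put $\tau=\sin^{2}\vartheta$ and $Y_{z}=\partial_{z}Y$. Then $\vec{\A}=|\vec{b}|\,(Y_{z}\vec{\nabla}Y-\tau|\vec{\nabla}Y|^{2}\hat{z})$. With $\nabla_{\perp}=(\partial_{x},\partial_{y})$, its curl vanishes if and only if
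\begin{gather}
\nabla_{\perp}Y_{z}\times\nabla_{\perp}Y=0,\label{p1}\\
Y_{zz}\nabla_{\perp}Y+(2\tau-1)Y_{z}\nabla_{\perp}Y_{z}+\tau\nabla_{\perp}|\nabla_{\perp}Y|^{2}=0.\label{p2}
\end{gather}
If $Y_{z}\equiv0$, the field is planar. Otherwise, we work in a small ball where $Y_{z}\neq0$ and $R=|\nabla_{\perp}Y|\neq0$.

For $\tau=0$, Eq.~(\ref{p2}) says that $\nabla_{\perp}Y/Y_{z}$ is independent of $z$. Euler's identity gives $lY/Y_{z}=z+q(x,y)$, so that $Y=C(x,y)\,(z+q)^{l}$. The coefficients of $z^{l}$ and $z^{l-1}$ show that $C$ is constant and that $q$ is real and linear. Such a $Y$ is not harmonic, so $\tau>0$.

By Eq.~(\ref{p1}), the unit vector $\nu=\nabla_{\perp}Y/R$ is independent of $z$. The level curves of $Y$ in the planes $z=\mathrm{const}$ are therefore the same for all $z$. Consequently, $Y_{z}$ and $\nabla_{\perp}^{2}Y=-Y_{zz}$ are constant along them. By Eq.~(\ref{p2}), so is $R$, which means that the curves are equidistant. Their curvature
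\[
\nabla_{\perp}\cdot\nu=\frac{\nabla_{\perp}^{2}Y}{R}-\left(\frac{\partial R}{\partial Y}\right)_{z}
\]
is then constant along each curve. They are thus parallel lines or concentric circles.

Since $Y$ is a polynomial, the corresponding symmetry holds everywhere. Parallel lines give a planar field. For circles, homogeneity places the centre at $\rho=0$, and $Y\propto z^{l}-\frac14 l(l-1)z^{l-2}\rho^{2}+O(\rho^{4})$. The terms of Eq.~(\ref{p2}) that are linear in $\rho$ give
\[
(1-\tau)(l-1)+(2\tau-1)(l-2)=1+\tau(l-3)=0.
\]
The only solution is $l=2$, $\tau=1$, which is the axial magnetic quadrupole.

\textit{(ii) The case $b_{0}=0$.} Here $\A^{0}$ is proportional to the determinant of the matrix with rows $(E_{x},E_{y})$ and $(B_{x},B_{y})$. The values of this matrix therefore span a linear space of singular $2\times2$ matrices. Such a space has a common right or left null vector.

A right null vector is a constant $\vec{v}\neq0$ with $\vec{v}\cdot\vec{E}=\vec{v}\cdot\vec{B}=0$. Then $(\vec{v}\cdot\vec{\nabla})\vec{E}=\vec{\nabla}(\vec{v}\cdot\vec{E})=0$, and likewise for $\vec{B}$, so the field is planar. A left null vector gives a nontrivial combination of $\vec{E}$ and $\vec{B}$ that points along $\hat{z}$ everywhere. Its potential lies in $H_{n+1}$ and depends only on $z$, so it vanishes. This is case (i).

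\textit{(iii) The case $b_{0}\neq0$.} If $\vec{E}\equiv0$, we are in case (i), so let $\vec{E}\not\equiv0$. The form
\[
\A^{0}=b_{0}E_{z}^{2}+E_{x}(b_{0}E_{x}-|\vec{b}|B_{y})+E_{y}(b_{0}E_{y}+|\vec{b}|B_{x})
\]
is nondegenerate in its five variables. A subspace on which it vanishes has dimension at most two. Thus the polynomials $E_{x},E_{y},E_{z},B_{x},B_{y}$ span at most two dimensions.

In particular, $\vec{v}\cdot\vec{E}=0$ for some constant $\vec{v}\neq0$, so $\vec{E}$ is invariant along $\vec{v}$. The components of $\vec{E}$ then span exactly two dimensions, namely the real and imaginary parts of a holomorphic monomial. Hence $B_{x}$ and $B_{y}$ lie in this span and are also invariant along $\vec{v}$. It follows that $\vec{\nabla}(\vec{v}\cdot\vec{B})=(\vec{v}\cdot\vec{\nabla})\vec{B}$ is parallel to $\vec{b}$, so that $\vec{v}\cdot\vec{B}\in H_{n}$ depends only on $\vec{b}\cdot\vec{r}$. For $n\geq2$ it vanishes, and the field is planar.

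For $n=1$, we pass to axes with $\vec{v}=\hat{z}$ and $\vec{b}=(b_{1},0,b_{3})$. Then $E_{-}=f\zeta$ with $f\neq0$, and $B_{z}=C\,\vec{b}\cdot\vec{r}$. Therefore $\vec{B}$ is the sum of a planar field and
\[
C\left[z\,\vec{b}+b_{1}x\,\hat{z}-\tfrac12 b_{3}(x,y,0)\right].
\]
Substitution gives $\A^{0}=\frac12 C|\vec{b}|^{2}\im(f\zeta^{2})+\mathrm{const}\cdot|\zeta|^{2}$. So $C=0$, and the field is again planar.

\subsection{The terms of lower degree}

Suppose that $F_{n}$ is planar, and use the axes of subsection A. Write $F=G_{w}+F'$, where $w=\zeta^{n}+\cdots$ is chosen so that $F'$ has the lowest possible degree $k<n$. We show that $F'$ is constant.

The fields of $G_{w}$ are $\re(fw\vec{u})$ and $\re(hw\vec{u})$, where $\vec{u}=\hat{x}+i\hat{y}$. We expand Eq.~(\ref{pot}), using $\vec{u}\cdot\vec{X}=X_{+}$, $\vec{u}\times\vec{X}=iX_{z}\vec{u}-iX_{+}\hat{z}$ and $b_{0}f=ib_{3}h$. This gives
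\begin{equation}
\A^{\mu}[F]=\A^{\mu}[G_{w}]+\re\left(w\,L^{\mu}[F']\right)+\A^{\mu}[F'],
\label{split}
\end{equation}
where, with $e=b_{0}E_{+}+ib_{3}B_{+}$, the linear map $L^{\mu}$ is
\begin{equation}
\begin{split}
L^{0}&=fe-ib_{1}(fB_{z}-hE_{z}),\\
L_{z}&=ihe+b_{1}(fE_{z}+hB_{z}),\\
L_{+}&=b_{1}(fE_{+}-hB_{+}),\\
L_{-}&=L_{+}+2b_{1}(fE_{-}+hB_{-})+2(b_{3}f-ib_{0}h)E_{z}.
\end{split}
\label{lin}
\end{equation}

Assume that $k\geq1$, and evaluate Eq.~(\ref{lin}) on the leading part $F'_{k}$ of $F'$. Since $n+k>2k$, Eqs.~(\ref{cond}) and (\ref{split}) require that $\re(\zeta^{n}L^{0})=0$ and that $\vec{X}=\re(\zeta^{n}\vec{L})$ have zero curl. We insert $2X_{+}=\zeta^{n}L_{+}+\overline{\zeta^{n}L_{-}}$ into Eq.~(\ref{curl}) and apply Eq.~(\ref{divis}). The result is
\begin{gather}
L^{0}=0,\qquad \partial_{z}L_{+}=\bar{D}L_{z},\label{l1}\\
2nL_{z}=\zeta\,(\partial_{z}L_{-}-DL_{z}),\label{l2}\\
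\im\left[2n\zeta^{n-1}L_{+}+\zeta^{n}(DL_{+}-\bar{D}L_{-})\right]=0.\label{l3}
\end{gather}
We show in each of the three cases below that
\begin{equation}
E_{z}=B_{z}=0,\qquad hE_{-}=fB_{-}.
\label{goal}
\end{equation}
By Eqs.~(\ref{curl}) and (\ref{div}), this means that $F'_{k}=G_{C\zeta^{k}}$ for some constant $C$. It could then be absorbed into $G_{w}$, contrary to the choice of $w$.

\textit{(i) The case $b_{1}\neq0$.} Equation (\ref{fh2}) holds, so the last term of $L_{-}$ vanishes.

If $b_{0}\neq0$, then $f=ih$ and
\begin{equation}
L_{z}=L^{0}=ih\left[e+b_{1}(E_{z}-iB_{z})\right],\qquad L_{+}=\frac{ihb_{1}}{b_{0}}\,e.
\label{null}
\end{equation}
Equation (\ref{l1}) gives $L_{z}=0$ and $\partial_{z}e=0$. Hence $E_{z}$ and $B_{z}$ are independent of $z$.

If $b_{0}=0$, then $e\equiv0$, and $L^{0}=0$ reads $fB_{z}=hE_{z}$. This forces $E_{z}=B_{z}=0$ unless $h=\pm f$. For $h=\pm f$, we have $L_{z}=2b_{1}fE_{z}$ and $\partial_{z}L_{+}=b_{1}\bar{D}(fE_{z}-hB_{z})=0$. By Eq.~(\ref{l1}), the real polynomial $E_{z}$ depends only on $z$. By Eq.~(\ref{l2}), it is divisible by $\zeta$. So again $E_{z}=B_{z}=0$.

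For either value of $b_{0}$, we have found $L_{z}=0$ and $\partial_{z}E_{z}=\partial_{z}B_{z}=0$. Equations (\ref{l1}) and (\ref{div}) then give $\partial_{z}L_{+}=DL_{+}=0$ and $\bar{D}L_{-}=\bar{D}L_{+}$. Thus $L_{+}=C\bar{\zeta}^{k}$, and Eq.~(\ref{l3}) becomes
\[
\im\left[C\left(n\zeta^{n-1}\bar{\zeta}^{k}-k\zeta^{n}\bar{\zeta}^{k-1}\right)\right]=0.
\]
The monomial $\zeta^{n}\bar{\zeta}^{k-1}$ occurs only once, so $L_{+}=0$. For $b_{0}\neq0$, Eq.~(\ref{null}) now gives $E_{z}=B_{z}=0$. Since $|f|=|h|$, the complex conjugate of $L_{+}=0$ is $hE_{-}=fB_{-}$. This proves Eq.~(\ref{goal}).

\textit{(ii) The case $b_{1}=0$, $b_{0}\neq0$.} Here $b_{3}\neq0$, and $L^{0}=0$ gives $e[F'_{k}]=0$. Applying $D$ and $\partial_{z}$ to this relation, we find that $b_{0}E_{z}+ib_{3}B_{z}$ is annihilated by $\partial_{z}$ and $\bar{D}$. It therefore equals $C\zeta^{k}$.

For the complete field $F$, Eq.~(\ref{pot}) reads $\A^{0}=\re(E_{-}e)+b_{0}E_{z}^{2}$. The second term has degree at most $2k$, and it contains $\zeta^{k}\bar{\zeta}^{k}$ with the coefficient $|C|^{2}/(2b_{0})$. Since $e[G_{w}]=0$, the polynomial $e[F]$ is either zero or has a leading part $e_{j}$ of degree $j<k$. In the latter case, the leading part of $\re(E_{-}e)$ is $\re(f\zeta^{n}e_{j})$, which is nonzero by Eq.~(\ref{divis}). Because $\A^{0}$ is constant, $n+j\leq2k$.

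The part of $\re(E_{-}e)$ of degree $2k$ is thus either zero or $\re(f\zeta^{n}e_{j})$. It cannot contain $\zeta^{k}\bar{\zeta}^{k}$, since $k<n$. Hence $C=0$. Together with $e[F'_{k}]=0$ and Eq.~(\ref{fh}), this proves Eq.~(\ref{goal}).

\textit{(iii) The case $b_{1}=b_{0}=0$.} Now $h=0$, and $L^{0}=0$ gives $B_{+}=0$. Equations (\ref{curl}) and (\ref{div}) then give $B_{z}=0$. The only component left is $L_{-}=2b_{3}fE_{z}$. Equation (\ref{l2}) gives $\partial_{z}E_{z}=0$, while Eqs.~(\ref{l3}) and (\ref{divis}) give $\bar{D}E_{z}=0$. As $E_{z}$ is real and homogeneous of degree $k\geq1$, it vanishes. This proves Eq.~(\ref{goal}).

\subsection{The allowed field configurations}

If $F_{n}$ is planar, we now know that $F'$ and $L^{\mu}[F']$ are constant. By Eq.~(\ref{split}), $\A^{0}$ is constant if and only if $L^{0}=0$. Moreover,
\begin{equation}
\Beff=\left(-\im(w'L_{z}),\,-\re(w'L_{z}),\,\im(w'L_{+})\right),\qquad w'=\frac{dw}{d\zeta}.
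\label{beff}
\end{equation}
If $b_{1}=0$, then $L^{0}=0$ gives $e=0$, so $L_{z}=L_{+}=0$ and $\Beff=0$. Hence $b_{1}\neq0$, and $b^{\mu}$ is space-like by Eq.~(\ref{fh2}). The vector (\ref{beff}) can be a nonzero constant only if $w'$ is constant, so $n=1$. A shift of the origin then removes the constant term of $B_{-}$.

If instead $F_{n}$ is the axial quadrupole, then $\vec{E}$ is uniform, and a shift of the origin removes the constant part of $\vec{B}$. The function $\A^{0}=b_{0}E^{2}-\vec{B}\cdot(\vec{b}\times\vec{E})$ is constant only if $\vec{E}$ is parallel to $\vec{b}$. We arrive at Eq.~(\ref{axial}), for which $\Beff=b_{0}\lambda E_{0}\hat{z}$.

We have proved the following result.

\medskip
\noindent\textbf{Theorem.} \textit{Let $\vec{b}\neq0$. Up to the choice of origin and axes, the Landau configurations on $\mathbb{R}^{3}$ of at most polynomial growth are exactly the following.}

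\textit{(a) If $b_{0}\neq0$: the fields (\ref{axial}), with $\hat{z}$ along $\vec{b}$ and $\lambda E_{0}\neq0$.}

\textit{(b) If $b^{\mu}$ is space-like: in axes that satisfy Eq.~(\ref{tilt}), the fields}
\[
E_{x}-iE_{y}=f\zeta+\bar{\epsilon},\qquad B_{x}-iB_{y}=h\zeta,\qquad E_{z},\,B_{z}\ \text{constant},
\]
\textit{where $f$, $h$ and $\epsilon$ are complex constants such that}
\[
|f|=|h|\neq0,\qquad b_{0}(f-ih)=0,\qquad b_{0}f\epsilon=ib_{1}(fB_{z}-hE_{z}),
\]
\textit{and such that $\Beff=(-\im L_{z},\,-\re L_{z},\,b_{1}\im(f\epsilon))$ is nonzero. Here $L_{z}=ib_{0}h\epsilon+b_{1}(fE_{z}+hB_{z})$.}
\medskip

The fields (\ref{planar}) are the member $f=\lambda$, $h=-i\lambda$, $\epsilon=iE_{0}$ of family (b). Note that uniform field gradients were not assumed: the conditions (\ref{cond}) exclude all higher multipoles. For a time-like or light-like 4-vector with $\vec{b}\neq0$, the configuration is unique apart from $E_{0}$, $\lambda$ and the position of its centre.

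\section{Landau-type system subject to a confining potential}

The potentials (\ref{axialpot}) and (\ref{planarpot}) both have the form $\vec{\A}=\frac12\Beff\times\vec{r}+\vec{\nabla}\chi$, with $\chi=b_{3}(E_{0}^{2}z-\lambda^{2}\rho^{2}z/4)$ and $\chi=b_{1}\lambda E_{0}xy/2$, respectively. The substitution $\Psi=\exp(ig\chi)\Psi'$ removes the gradient. It commutes with a scalar potential and preserves a hard-wall boundary condition.

Hence, up to an additive constant in the energy, the hard-wall and linearly confined systems of Ref.~\cite{bb} are realized for every $b^{\mu}\neq0$ without magnetic charges, with $\omega$ given by Eq.~(\ref{omega}). The linear potential places no restriction on $\omega$. The radial Schr\"odinger potential tends to infinity, so the spectrum in each angular channel is discrete for every $\omega>0$. The special frequencies of Ref.~\cite{bb} are only those at which a power series terminates, as Amore and Fern\'andez have explained for this class of equations \cite{af}.

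Finally, let us ask whether magnetic charges could give a larger level spacing in a finite region. Take $\vec{b}=0$, and allow smooth static fields with arbitrary sources. Let $\Beff$ be uniform and normal to a disc of radius $\rho_{0}$. Stokes' theorem gives $\pi\rho_{0}^{2}|\Beff|=|b_{0}\oint(\vec{E}\times\vec{B})\cdot d\vec{r}\,|$, and therefore
\begin{equation}
\omega\leq\frac{2|gb_{0}|\,E_{\max}B_{\max}}{m\rho_{0}},
\label{bound}
\end{equation}
where the maxima are taken on the rim. On the disc $\rho\leq\rho_{0}$, $z=0$, the fields (\ref{axial}) have $E_{\max}=|E_{0}|$ and $B_{\max}=|\lambda|\rho_{0}/2$, so they attain this bound. For given field strengths on the rim, no distribution of sources gives a larger cyclotron frequency.

\section{Conclusions}

We have shown that the Landau-type quantization of Ref.~\cite{bb} holds for the full Dirac equation, in vacuum, and for every nonzero background 4-vector. An axial magnetic quadrupole in a uniform electric field gives a cyclotron frequency proportional to $|b_{0}|$. For a space-like background, a pair of planar quadrupoles gives one proportional to $\sqrt{-b_{\mu}b^{\mu}}$.

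We have also classified the static source-free fields that produce a Landau system. For $\vec{b}=0$, the classification holds in any connected region. For $\vec{b}\neq0$, it holds among fields of at most polynomial growth on all of space, and only the two quadrupole families occur. In particular, for a time-like or light-like background with $\vec{b}\neq0$, the axis of the fields must point along $\vec{b}$, so an apparatus on the rotating Earth would have to follow that direction.

As in Ref.~\cite{bb}, the particle has been given no electromagnetic coupling other than that in Eq.~(\ref{dirac}). An experimental bound on $gb^{\mu}$ would also have to account for its ordinary magnetic moment and polarizability, and we do not claim one here. The classification of time-dependent fields remains open, as does that of fields given only in a bounded region when $\vec{b}\neq0$.

\end{document}
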